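\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\Hub}{\mathrm{Hub}}
\newcommand{\Heis}{\mathrm{Heis}}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\hf}{\mathrm{hf}}
\newcommand{\gc}{\mathrm{gc}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{Hubbard--Heisenberg Pressure Comparison at Half Filling\\
from a Single Unitary Rotation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

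\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Miyao's theorem that the pressure of the
half-filled Hubbard model in a staggered field $h$ agrees with that of
the Heisenberg antiferromagnet with exchange $4t^2/U$ up to
$O(U^{-3}+|h|U^{-2})$, uniformly in the volume. We conjugate the
Hamiltonian once, by an explicit unitary that does not depend on $h$,
and make no attempt to block-diagonalize it. The unwanted terms are
absorbed into the Coulomb repulsion by the Cauchy--Schwarz inequality.
This gives a two-sided operator inequality from which the pressure
bound can be read off, for all $|h|\le U/8$. We also derive the
accompanying magnetization and charge estimates, the former by shorter
arguments from the same Lee--Yang theorems.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background and purpose}

When the repulsion $U$ in the half-filled Hubbard model \cite{Hubbard}
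is large, almost every site carries one electron, and the spins of these
electrons interact antiferromagnetically with strength $J=4t^2/U$
\cite{Anderson}. The usual derivation applies the Schrieffer--Wolff
transformation \cite{SW} order by order in $t/U$ \cite{HL,MGY}. Rigorous
local versions of this procedure have been used to study phase diagrams
\cite{DFF} and ground-state energies \cite{BDLT,BDL}.

Miyao \cite{Miyao} proved that the Hubbard and Heisenberg pressures
differ by $O(U^{-3}+|h|U^{-2})$, uniformly in the volume, at
temperatures of order $J$ or lower. His proof performs three successive
transformations, each generated by inverting a field-dependent adjoint
action, so that the Hamiltonian conserves double occupancy up to
$O(U^{-3})$ per site. It then sums over configurations of empty and
doubly occupied sites. The result is a Heisenberg model with
field-dependent parameters, which is finally compared with the reference
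model. We know of no other proof of this estimate. The recent preprint
\cite{MS} uses a Schrieffer--Wolff comparison on boxes of fixed size,
but its main theorems concern N\'eel order, and we do not use it.

Our purpose is to show that the first transformation, taken at zero
field, is already enough. A local term of size $v$ that moves charge
cannot have a nonzero expectation unless empty or doubly occupied sites
are present. Such sites cost energy of order $U$, so the term changes
the energy by $O(v^2/U)$, and not by $O(v)$. The charge-moving terms
left after one transformation have $v=O((1+|h|)/U)$. They are therefore
within the permitted error and need not be removed.

The tools are not new. Our generator is the first-order generator of
\cite{HL,MGY}. The closest precedent for the method is the work of
Bravyi, DiVincenzo, Loss and Terhal \cite{BDLT} on ground-state energies
of perturbative gadgets. It combines a truncated rotation, Taylor
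remainders bounded by locality, and operator inequalities that exploit
an energy penalty. We attach a spin to empty and doubly occupied sites
as \"Ostlund and Granath \cite{OG} and Kumar \cite{Kumar} do. The facts
that two hops on different bonds, or any three hops, cannot restore
single occupancy are also used in \cite{Miyao}. What we add is the way
these are combined in Proposition~\ref{prop:main}.

\subsection{Hubbard Hamiltonian at half filling}

Fix $d\ge1$ and a real $t\ne0$. Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$
with $L$ even, $N=|\Lambda|$ and $\eta_x=(-1)^{x_1+\dots+x_d}$. The set
$\mathscr B$ contains each unordered nearest-neighbour bond once. On the
Fock space $\cH$ of the fermions $c_{x\sigma}$, where $x\in\Lambda$ and
$\sigma\in\{\up,\dn\}$, put
\[
 n_{x\sigma}=c_{x\sigma}^*c_{x\sigma},\quad
 n_x=n_{x\up}+n_{x\dn},\quad
 \bS_x=\tfrac12\sum_{\sigma,\tau}
   c_{x\sigma}^*\boldsymbol\sigma_{\sigma\tau}c_{x\tau},\quad
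 b_{xy}=\sum_\sigma c_{x\sigma}^*c_{y\sigma},
\]
with $\boldsymbol\sigma$ the vector of Pauli matrices. For a bond
$e=\{x,y\}$ let $T_e=-t(b_{xy}+b_{yx})$, and set
\[
 T=\sum_{e\in\mathscr B}T_e,\qquad
 D=\sum_x n_{x\up}n_{x\dn},\qquad
 M=\sum_x\eta_xS_x^{(3)}.
\]
The Hubbard Hamiltonian is $H^{\Hub}(h)=UD+T-hM$, acting on the
half-filled space $\cH^{\hf}=\ker(\sum_xn_x-N)$.

The operator $q_x=(n_x-1)^2$ projects onto the states with a
\emph{defect} at $x$, that is, with $x$ empty or doubly occupied. Let
$Q=\sum_xq_x$. Since $q_x=1-n_x+2n_{x\up}n_{x\dn}$, we have $Q=2D$ on
$\cH^{\hf}$. Thus $H^{\Hub}(h)$ is the restriction to $\cH^{\hf}$ of the
Fock-space operator
\[
 K(h)=\tfrac U2Q+T-hM .
\]

\subsection{Reference Heisenberg model and pressures}

Let $\bs_x$ be the spin-$\frac12$ operators on
$\cH^{\spin}=(\mathbb C^2)^{\otimes\Lambda}$, and define
\[
 H^{\Heis}(h)=J\sum_{\{x,y\}\in\mathscr B}
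   \bigl(\bs_x\cdot\bs_y-\tfrac14\bigr)-hM^{\spin},\qquad
 M^{\spin}=\sum_x\eta_xs_x^{(3)},\qquad J=\frac{4t^2}{U}.
\]
The partition functions at inverse temperature $\beta>0$ are
\[
 Z^{\Hub}=\Tr_{\cH^{\hf}}e^{-\beta H^{\Hub}(h)},\qquad
 Z^{\Heis}=\Tr_{\cH^{\spin}}e^{-\beta H^{\Heis}(h)},\qquad
 Z^{\gc}=\Tr_{\cH}e^{-\beta K(h)}.
\]
In each case the pressure is
$p_\Lambda^\bullet(h)=(\beta N)^{-1}\log Z^\bullet$, and the staggered
magnetization is $m_\Lambda^\bullet=\partial_hp_\Lambda^\bullet$. We
write $\omega$ for the Gibbs state of $H^{\Hub}(h)$ on $\cH^{\hf}$.

\subsection{Main theorems}

\begin{thm}[Pressure comparison]\label{thm:pressure}
There are constants $U_0$ and $C$, depending only on $d$ and $t$, such
that for every even torus and all $U\ge U_0$, $|h|\le U/8$ and
$\beta>0$,
\begin{equation}\label{eq:pressure}
 -\delta\le p_\Lambda^{\Hub}(h)-p_\Lambda^{\Heis}(h)
 \le\delta+\beta^{-1}e^{-\beta U/4},\qquad
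 \delta=C\Bigl(\frac1{U^3}+\frac{|h|}{U^2}\Bigr).
\end{equation}
In particular, if $\beta J\ge\ell_0>0$, then
\begin{equation}\label{eq:pressure-low}
 \bigl|p_\Lambda^{\Hub}(h)-p_\Lambda^{\Heis}(h)\bigr|
 \le\frac{C+64t^4\ell_0^{-2}}{U^3}+\frac{C|h|}{U^2}.
\end{equation}
\end{thm}

For $|h|\le h_0$ and $U\ge\max\{U_0,8h_0\}$, the bound
\eqref{eq:pressure-low} is the main theorem of \cite{Miyao}, Theorem~1.1
there. Its second assertion, an error $O(U^{-3})$ for $h=Jx$ with
$|x|\le R$, follows on inserting $|h|\le4t^2R/U$. The proof of
Theorem~\ref{thm:pressure} occupies Sections~\ref{sec:local}
and~\ref{sec:rotation} and uses only linear algebra and Taylor's formula.

The other two theorems of \cite{Miyao} are consequences of the pressure
comparison. We prove them as well.

\begin{thm}[Magnetization comparison]\label{thm:mag}
\emph{(i)} For all $\beta,U>0$, the pressures $p_\Lambda^{\Hub}$ and
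$p_\Lambda^{\Heis}$ converge as $L\to\infty$. Their limits $p^{\Hub}$
and $p^{\Heis}$ are real analytic at every $h\ne0$, and there the
magnetizations converge to $m^\bullet=\partial_hp^\bullet$.

\emph{(ii)} Given $\ell_0>0$, there are $U_0$ and $C$, depending only on
$d,t,\ell_0$, with the following property. If $U\ge U_0$,
$\beta J\ge\ell_0$, $0<h\le U/12$ and
$\theta:=(U^3h)^{-1}+U^{-2}\le1$, then
\begin{align}
 \sup_\Lambda\bigl|m_\Lambda^{\Hub}(h)-m_\Lambda^{\Heis}(h)\bigr|
 &\le C\sqrt\theta,\label{eq:mag-finite}\\
 \bigl|m^{\Hub}(h)-m^{\Heis}(h)\bigr|
 &\le C\theta\bigl(1+\log\theta^{-1}\bigr).\label{eq:mag-infinite}
\end{align}
\end{thm}

To recover \cite[Theorem~1.2]{Miyao}, put $h=Jx$, so that
$\theta=(x+(4t^2)^{-1})/(xU^2)$, and note that
$\theta(1+\log\theta^{-1})$ increases on $(0,1]$. For $x$ in a compact
subset of $(0,\infty)$, the two bounds are $O(U^{-1})$ and
$O(U^{-2}\log U)$. For $\varepsilon_U\le x\le R/2$, where
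$\varepsilon_U=(R/2+(4t^2)^{-1})U^{-2}$, we have
$\theta\le\varepsilon_U/x$, and \eqref{eq:mag-infinite} is at most
$C(\varepsilon_U/x)(1+\log(x/\varepsilon_U))$. For
$U^{-3}\ll h\ll U^{-1}$, it is $O\bigl((1+\log(U^3h))/(U^3h)\bigr)$.
Since $m^{\Heis}(h)\ge m^{\Heis}(0+)$ by convexity, the lower bound in
\cite[Corollary~1.3]{Miyao} follows too.

\begin{thm}[Charge estimates]\label{thm:charge}
Let $C^{\rm ch}=\sum_x\eta_x(n_x-1)$. Given $\ell_0>0$, there are $U_0$
and $C$, depending only on $d,t,\ell_0$, such that for $U\ge U_0$,
$|h|\le U/16$ and $\beta J\ge\ell_0$,
\begin{equation}\label{eq:charge}
 \frac{\omega((C^{\rm ch})^2)}{N^2}\le\frac{\omega(Q)}N
 =\frac{2\omega(D)}N\le\frac C{U^2}.
\end{equation}
For all $U,\beta>0$ and $h\in\mathbb R$, one has $\omega(C^{\rm ch})=0$
and
\begin{equation}\label{eq:charge-general}
 \frac{\omega(Q)}N\le\frac2{U+|h|}\Bigl(4d|t|+\frac{\log4}\beta\Bigr).
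\end{equation}
\end{thm}

\subsection{Extensions}

The proof of Theorem~\ref{thm:pressure} needs only two properties of the
lattice: degrees are bounded, and three hops cannot restore all
occupation numbers. Three hops that do so must run around a triangle.
The theorem therefore holds on every finite triangle-free graph of
degree at most $2d$, with arbitrary signs $\eta_x$. Letting
$\beta\to\infty$ shows that the ground-state energies per site differ by
at most $\delta$.

\subsection{Strategy and outline}

Section~\ref{sec:local} realizes $H^{\Heis}$ on the Fock space and proves
two elementary bounds in terms of $Q$. In Section~\ref{sec:rotation} we
rotate $K(h)$ and use these bounds to show that the result lies between
$H^{\Heis}+\frac U4Q$ and $H^{\Heis}+\frac{3U}4Q$, up to $\delta N$.
Taking traces proves Theorem~\ref{thm:pressure}.
Sections~\ref{sec:mag} and~\ref{sec:charge} are needed only for
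Theorems~\ref{thm:mag} and~\ref{thm:charge}.

The letter $C$ denotes constants that may change from line to line. They
depend only on $d$ and $t$, and in Sections~\ref{sec:mag}
and~\ref{sec:charge} also on $\ell_0$.

\section{Auxiliary spins, hops, and local bounds}\label{sec:local}

This section prepares the two inequalities that will dispose of the
unwanted terms in the rotated Hamiltonian.

\subsection{A spin on every site}

Order the sites. The basis vectors $\prod_xa_x|0\rangle$, with
$a_x\in\{c_{x\up}^*,\,c_{x\dn}^*,\,c_{x\up}^*c_{x\dn}^*,\,1\}$, identify
$\cH$ with $(\mathbb C^4)^{\otimes\Lambda}$. The operators
$c_{x\sigma}^*c_{x\tau}$ commute with $a_y$ for $y\ne x$, so they act on
the factor at $x$ alone, without signs. Label the four choices of $a_x$,
in the order listed, by the vectors
\[
 |{\up}\rangle\otimes|0\rangle,\qquad |{\dn}\rangle\otimes|0\rangle,\qquad
 |{\up}\rangle\otimes|1\rangle,\qquad |{\dn}\rangle\otimes|1\rangle
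\]
of $\mathbb C^2\otimes\mathbb C^2$. Then
\begin{equation}\label{eq:factor}
 \cH=\cH^{\spin}\otimes(\mathbb C^2)^{\otimes\Lambda},\qquad
 \bS_x=\bs_x(1-q_x),
\end{equation}
where $\bs_x$ acts on the first factor and $q_x$ acts on the second, as
the projection onto $|1\rangle$ at $x$. From now on we regard
$H^{\Heis}$ and $M^{\spin}$ as operators on $\cH$. The subspace $\ker Q$
is a copy of $\cH^{\spin}$ inside $\cH^{\hf}$. Since
$M^{\spin}-M=\sum_x\eta_xs_x^{(3)}q_x$, we have
\begin{equation}\label{eq:field}
 \pm(M^{\spin}-M)\le\tfrac12Q .
\end{equation}

\subsection{Local sums and charge transfer}

A \emph{local sum} is an operator $V=\sum_jV_j$ in which each $V_j$ is an
even polynomial in the fermions on a nonempty set $X_j$, with
$\|V_j\|\le C$ and $|X_j|\le C$, and each site lies in at most $C$ of
the sets $X_j$. It satisfies $\|V\|\le CN$. Even operators on disjoint
sets commute, so the commutator of two local sums, expanded term by
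term, is again a local sum.

We say that $V_j$ \emph{transfers charge} if it changes some $n_x$ by a
fixed nonzero amount, that is, if $[n_x,V_j]=kV_j$ for some $x$ and some
$k\ne0$.

\begin{lem}[Absorption of charge transfer]\label{lem:absorb}
Let $V$ be a self-adjoint local sum all of whose terms transfer charge.
Then, for all $a\in\mathbb R$ and $\mu>0$,
\[
 \pm aV\le\mu Q+\frac{Ca^2}{\mu}N .
\]
\end{lem}

\begin{proof}
For each nonzero $V_j$ choose a site $x$ at which it changes $n_x$.
Necessarily $x\in X_j$. As $1-q_x$ projects onto $n_x=1$, we have
$(1-q_x)V_j(1-q_x)=0$, and so $V_j=q_xV_j+(1-q_x)V_jq_x$. For a unit
vector $\psi$ this gives
$|\langle\psi,V_j\psi\rangle|\le2\|V_j\|\,\|q_x\psi\|$. Each site is
chosen at most $C$ times. Hence
\[
 |\langle\psi,aV\psi\rangle|\le C|a|\sum_x\|q_x\psi\|
 \le\sum_x\Bigl(\mu\|q_x\psi\|^2+\frac{C^2a^2}{4\mu}\Bigr).\qedhere
\]
\end{proof}

\subsection{Hops and superexchange on one bond}

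A \emph{hop} along the bond $e=\{x,y\}$ is an operator
$c_{x\sigma}^*c_{y\sigma}f(n_x,n_y)$. It raises $n_x$ by one, lowers
$n_y$ by one, and preserves every other $n_z$. Its possible effects on
$(n_x,n_y)$ are
\[
 (1,1)\to(2,0),\qquad (0,2)\to(1,1),\qquad
 (0,1)\to(1,0),\qquad (1,2)\to(2,1),
\]
and these change $Q$ by $+2$, $-2$, $0$ and $0$. Accordingly, write
$T_e=T_e^++T_e^-+T_e^0$, where the three parts are sums of hops that
change $Q$ by $+2$, $-2$ and $0$. Then $(T_e^+)^*=T_e^-$, and $T_e^0$ is
self-adjoint. All three parts conserve $n_x+n_y$. The first two vanish
unless this number is $2$, and the third vanishes unless it is odd.
Therefore
\begin{equation}\label{eq:orth}
 T_e^\pm T_e^0=T_e^0T_e^\pm=0 .
\end{equation}

\begin{lem}[Superexchange on one bond]\label{lem:bond}
For $e=\{x,y\}$ and $U\ge1$, the operator
\[
 G_e=T_e^0+U^{-1}[T_e^+,T_e^-]-J\bigl(\bs_x\cdot\bs_y-\tfrac14\bigr)
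\]
satisfies $\pm G_e\le C(q_x+q_y)$.
\end{lem}

\begin{proof}
Let $\psi$ have $n_x=n_y=1$. By the list above,
$T_e^0\psi=T_e^-\psi=0$ and $T_e^-T_e^+\psi=T_e^2\psi$. Also
$b_{xy}^2\psi=b_{yx}^2\psi=0$. The anticommutation relations give
\[
 b_{xy}b_{yx}
 =n_x-\sum_{\sigma,\tau}c_{x\sigma}^*c_{x\tau}c_{y\tau}^*c_{y\sigma}
 =n_x-\tfrac12n_xn_y-2\,\bS_x\cdot\bS_y ,
\]
and the same with $x$ and $y$ exchanged. With \eqref{eq:factor}, we get
$T_e^2\psi=4t^2(\frac14-\bs_x\cdot\bs_y)\psi$, and hence $G_e\psi=0$.
So $G_e$ is self-adjoint, has norm at most $C$, and annihilates the
range of the projection $P=(1-q_x)(1-q_y)$. It follows that
$\pm G_e\le C(1-P)\le C(q_x+q_y)$.
\end{proof}

\section{One rotation and the pressure comparison}\label{sec:rotation}

We now prove the operator inequality and deduce
Theorem~\ref{thm:pressure} from it.

\subsection{The two-sided operator bound}

Put $A_e=T_e^+-T_e^-$ and $T_e^{\off}=T_e^++T_e^-$. Dropping the index
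$e$ means summing over all bonds. The operator $A$ is anti-self-adjoint
and conserves the particle number, and
\begin{equation}\label{eq:homological}
 [A,\tfrac12Q]=-T^{\off}.
\end{equation}
Thus $W=e^{A/U}$ is a unitary that preserves $\cH^{\hf}$.

\begin{prop}[Two-sided operator bound]\label{prop:main}
There are $U_0$ and $C$, depending only on $d$ and $t$, such that for
$U\ge U_0$ and $|h|\le U/8$, with $\delta=C(U^{-3}+|h|U^{-2})$,
\begin{equation}\label{eq:sandwich}
 H^{\Heis}(h)+\tfrac U4Q-\delta N
 \;\le\;WK(h)W^*\;\le\;
 H^{\Heis}(h)+\tfrac{3U}4Q+\delta N .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Taylor expansion.}
Write $\ad_AX=[A,X]$. The $k$th derivative of
$s\mapsto e^{sA}Xe^{-sA}$ has norm $\|\ad_A^kX\|$ for all real $s$, so
\[
 \Bigl\|WXW^*-\sum_{j<k}\frac{\ad_A^jX}{j!\,U^j}\Bigr\|
 \le\frac{\|\ad_A^kX\|}{k!\,U^k}.
\]
Use this for $(X,k)=(Q,4)$, $(T,3)$ and $(M,2)$. In each case
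$\ad_A^kX$ is a local sum and has norm at most $CN$. By
\eqref{eq:homological}, the term $T^{\off}$ cancels, and
\begin{equation}\label{eq:expansion}
\begin{aligned}
 WK(h)W^*={}&\tfrac U2Q+T^0-hM
   +\frac1U\bigl[A,T^0+\tfrac12T^{\off}\bigr]\\
 &-\frac hU[A,M]
   +\frac1{U^2}\bigl[A,\bigl[A,\tfrac12T^0+\tfrac13T^{\off}\bigr]\bigr]+R,
\end{aligned}
\end{equation}
where $R$ is self-adjoint and $\|R\|\le CN(U^{-3}+|h|U^{-2})$.

\medskip\noindent
\emph{Step 2: sorting the terms.}
By \eqref{eq:orth}, the same-bond part of $[A,T^0+\frac12T^{\off}]$ is
$\sum_e[T_e^+,T_e^-]$. Hence \eqref{eq:expansion} can be written as
\begin{equation}\label{eq:sorted}
 WK(h)W^*-\tfrac U2Q-H^{\Heis}(h)
 =\sum_eG_e+h(M^{\spin}-M)-\frac hUV_1+\frac1UV_2+\frac1{U^2}V_3+R,
\end{equation}
with the self-adjoint local sums
\[
 V_1=[A,M],\qquad
 V_2=\sum_{e\ne f}\bigl[A_e,T_f^0+\tfrac12T_f^{\off}\bigr],\qquad
 V_3=\bigl[A,\bigl[A,\tfrac12T^0+\tfrac13T^{\off}\bigr]\bigr].
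\]
Expand $A$, $T^0$ and $T^{\off}$ into hops. Then every term of $V_1$,
$V_2$ and $V_3$ transfers charge:
\begin{itemize}
\item A term of $V_1$ is a hop, because the commutator of a hop with $M$
is a multiple of that hop.
\item A term of $V_2$ is a commutator of hops along distinct bonds $e$
and $f$. It changes $n_x$ by $\pm1$ at a site $x\in e\setminus f$.
\item A term of $V_3$ is a double commutator of three hops, so it
changes each $n_x$ by a fixed integer. Each hop changes the number of
electrons on the sublattice $\{\eta_x=1\}$ by $\pm1$. The total change
of this number is odd, so the integers are not all zero.
\end{itemize}

\noindent
\emph{Step 3: absorption.}
Bound the first two terms on the right of \eqref{eq:sorted} by
Lemma~\ref{lem:bond} and \eqref{eq:field}. Bound the next three by
Lemma~\ref{lem:absorb} with $\mu=U/24$. With either sign, the right side
of \eqref{eq:sorted} is then at most
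\[
 \Bigl(C+\frac{|h|}2+\frac U8\Bigr)Q
 +CN\Bigl(\frac{h^2}{U^3}+\frac1{U^3}+\frac1{U^5}\Bigr)+\|R\| .
\]
For $|h|\le U/8$ and $U\ge\max\{1,16C\}$, the coefficient of $Q$ is at
most $U/4$. Since $h^2U^{-3}\le|h|U^{-2}$, the remaining terms are at
most $\delta N$.
\end{proof}

\subsection{Proof of the pressure comparison}

\begin{proof}[Proof of Theorem~\ref{thm:pressure}]
By the min--max principle, $\Tr e^{-\beta X}$ is decreasing in $X$. The
operators $H^{\Heis}$ and $Q$ act on different factors in
\eqref{eq:factor}. The first inequality in \eqref{eq:sandwich} therefore
gives
\[
 Z^{\Hub}\le Z^{\gc}
 \le e^{\beta\delta N}\Tr_{\cH}e^{-\beta(H^{\Heis}+UQ/4)}
 =e^{\beta\delta N}Z^{\Heis}\bigl(1+e^{-\beta U/4}\bigr)^N .
\]
Conversely, let $(\psi_j)$ be an orthonormal basis of $\ker Q$ with
$H^{\Heis}\psi_j=E_j\psi_j$. The vectors $W^*\psi_j$ are orthonormal and
lie in $\cH^{\hf}$. By the second inequality in \eqref{eq:sandwich},
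their Hubbard energies are at most $E_j+\delta N$. Jensen's inequality
gives
\[
 Z^{\Hub}\ge\sum_j\langle W^*\psi_j,e^{-\beta K(h)}W^*\psi_j\rangle
 \ge\sum_je^{-\beta(E_j+\delta N)}=e^{-\beta\delta N}Z^{\Heis}.
\]
Taking logarithms proves \eqref{eq:pressure}. If $\beta J\ge\ell_0$,
then
$\beta^{-1}e^{-\beta U/4}\le4/(\beta^2U)\le64t^4/(\ell_0^2U^3)$, which
gives \eqref{eq:pressure-low}.
\end{proof}

\section{Lee--Yang zeros and the magnetization comparison}
\label{sec:mag}

The idea of deducing Theorem~\ref{thm:mag} from two Lee--Yang theorems
is Miyao's \cite[Sections~7 and~8]{Miyao}. We shorten its three steps. A
Cauchy--Schwarz argument replaces the analysis of $\eta$-spin
multiplets, the Borel--Carath\'eodory inequality replaces Hadamard
factorization, and the three-lines theorem replaces Chebyshev
approximation. The complex analysis we use is classical; see
\cite[Chapter~V]{Titchmarsh}.

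\subsection{Canonical and grand-canonical pressures}

The particle--hole map
\begin{equation}\label{eq:ph}
 c_{x\up}\mapsto\eta_xc_{x\dn}^*,\qquad c_{x\dn}\mapsto\eta_xc_{x\up}^*
\end{equation}
is implemented by a unitary. It fixes every $T_e$, $q_x$ and
$S_x^{(3)}$, and it sends $n_x$ to $2-n_x$.

\begin{lem}[Equivalence of ensembles]\label{lem:ensembles}
For all $\beta,U>0$ and real $h$,
\[
 Z^{\Hub}\le Z^{\gc}\le(N+1)\,e^{C\beta L^{d-1}}Z^{\Hub}.
\]
\end{lem}

\begin{proof}
Cut the torus into the slabs $0\le x_1<L/2$ and $L/2\le x_1<L$. Deleting
the bonds between them changes $K(h)$ by at most $CL^{d-1}$ in norm. It
therefore changes $Z^{\Hub}$ and $Z^{\gc}$ by at most a factor
$e^{C\beta L^{d-1}}$. The two slab Hamiltonians are related by a
translation, followed by a spin flip if $L/2$ is odd. So they have the
same $k$-particle partition functions $Z_k$, where $0\le k\le N$. By
\eqref{eq:ph}, $Z_{N-k}=Z_k$. For the cut system, the full trace is
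$(\sum_kZ_k)^2$ and the half-filled trace is
$\sum_kZ_kZ_{N-k}=\sum_kZ_k^2$. By the Cauchy--Schwarz inequality, the
former is at most $N+1$ times the latter.
\end{proof}

\subsection{Lee--Yang theorems and analyticity}

We quote two results, both valid for every $\beta>0$.
\begin{itemize}
\item Suzuki and Fisher \cite[Theorem~2]{SF}. Consider finitely many
spins $\frac12$ with Hamiltonian
$-\sum_{\{x,y\}}\sum_{a=1}^3J_{xy}^{(a)}s_x^{(a)}s_y^{(a)}
-z\sum_xs_x^{(3)}$, where the couplings are real and
$J_{xy}^{(3)}\ge\max\{|J_{xy}^{(1)}|,|J_{xy}^{(2)}|\}$. Then the
partition function does not vanish for $\re z\ne0$.
\item Rayudu, Misawa, Zhao and Takahashi
\cite[Theorem~2, with no hopping term]{RMZT}. Consider finitely many
fermion modes $a_i$, with $\nu_i=a_i^*a_i$, and the Hamiltonian
\[
 \sum_{i<j}\bigl(B_{ij}a_i^*a_j^*+\overline{B_{ij}}\,a_ja_i\bigr)
 -\sum_{i<j}U_{ij}(\nu_i-\tfrac12)(\nu_j-\tfrac12)+z\sum_i\nu_i,
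 \qquad U_{ij}\ge0 .
\]
Then the partition function on the Fock space does not vanish for
$\re z\ne0$.
\end{itemize}
The first applies to $H^{\Heis}(z)$: rotating the spins with $\eta_x=-1$
by $\pi$ about the second axis makes the field uniform and the couplings
$(J,-J,J)$. The second applies to $K(z)$, as noted in \cite{RMZT}.
Indeed, exchange $c$ and $c^*$ in the modes $(x,\dn)$ with $\eta_x=1$ and
$(x,\up)$ with $\eta_x=-1$. Then $T$ becomes a pairing term, the
interaction
$\frac U2q_x=U(n_{x\up}-\frac12)(n_{x\dn}-\frac12)+\frac U4$ becomes
attractive, and $M$ becomes $\frac12\sum_x(n_x-1)$.

Consequently, $p_\Lambda^{\Heis}$ and $p_\Lambda^{\gc}$ extend
holomorphically from $(0,\infty)$ to the half-plane $\re z>0$.

\begin{lem}[Uniform bound at complex fields]\label{lem:complex}
Let $f$ be $p_\Lambda^{\Heis}$ or $p_\Lambda^{\gc}$, and let $0<r<h$.
Then
\[
 |f(z)-f(h)|\le\frac{rh}{h-r}\qquad\text{for }|z-h|\le r .
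\]
\end{lem}

\begin{proof}
For self-adjoint $X$ and arbitrary $Y$, H\"older's inequality gives
$|\Tr(e^{X/n}e^{Y/n})^n|\le e^{\|Y\|}\Tr e^X$. By Trotter's formula,
$|\Tr e^{X+Y}|\le e^{\|Y\|}\Tr e^X$. Both $M$ and $M^{\spin}$ have norm
at most $N/2$, so $\re(f(z)-f(h))\le h/2$ on the disc $|z-h|<h$. The
claim is now the Borel--Carath\'eodory inequality for this disc.
\end{proof}

\subsection{Proof of the magnetization comparison}

\begin{proof}[Proof of Theorem~\ref{thm:mag}]
\emph{Step 1: thermodynamic limits.}
For real $h$, the pressures $p_\Lambda^{\Heis}$ and $p_\Lambda^{\gc}$
converge, as they do for any periodic finite-range interaction
\cite{BR,AM}. By Lemma~\ref{lem:ensembles}, $p_\Lambda^{\Hub}$ has the
same limit as $p_\Lambda^{\gc}$. The discs $|z-h|<h$ cover the right
half-plane. By Lemma~\ref{lem:complex} and Vitali's theorem, both limits
therefore extend holomorphically to $\re z>0$ and obey the bound of that
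lemma. All pressures are even in $h$ by spin reversal, so the limits are
analytic at every real $h\ne0$. The finite-volume pressures are convex
in $h$, so their derivatives converge wherever the limit is
differentiable. This proves (i).

\medskip\noindent
\emph{Step 2: finite volume.}
Put $g=p_\Lambda^{\Hub}$ and $f=p_\Lambda^{\Heis}$. Under the hypotheses
of (ii), the bound \eqref{eq:pressure-low} gives
\begin{equation}\label{eq:real}
 |g-f|\le C\theta h\qquad\text{on }[h/2,\,3h/2].
\end{equation}
By Lemma~\ref{lem:complex}, $|f(z)-f(h)|\le h$ for $|z-h|\le h/2$.
Cauchy's estimates then give $|f(h+r)-f(h)-rf'(h)|\le8r^2/h$ for
$|r|\le h/4$. Since $g$ is convex,
\[
 rg'(h)\le g(h+r)-g(h)\le rf'(h)+8r^2/h+C\theta h .
\]
The two choices $r=\pm h\sqrt\theta/4$ prove \eqref{eq:mag-finite}.

\medskip\noindent
\emph{Step 3: infinite volume.}
On the strip $|\im w|\le\pi/4$ we have $|\tanh w|\le1$, so we may define
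\[
 \varphi(w)=h^{-1}\bigl(p^{\Hub}-p^{\Heis}\bigr)
   \bigl(h+\tfrac h2\tanh w\bigr).
\]
Letting $L\to\infty$ in \eqref{eq:real} gives $|\varphi|\le C\theta$ on
the real axis. By Step~1 and Lemma~\ref{lem:complex},
$|\varphi|\le2+|\varphi(0)|\le C$ on the whole strip. The three-lines
theorem, applied to each half of the strip, yields
\[
 |\varphi(w)|\le C\theta^{\,1-4|\im w|/\pi}.
\]
On the circle of radius $\rho=\frac\pi4(1+\log\theta^{-1})^{-1}$ about
$0$, the right side is at most $Ce\theta$. Cauchy's estimate gives
\[
 \tfrac12\bigl|m^{\Hub}(h)-m^{\Heis}(h)\bigr|
 =|\varphi'(0)|\le Ce\theta/\rho ,
\]
which is \eqref{eq:mag-infinite}.
\end{proof}

\section{Suppression of charge defects}\label{sec:charge}

The arguments in this section are those of \cite[Section~6.4]{Miyao}. We
include them to make the paper complete.

\begin{proof}[Proof of Theorem~\ref{thm:charge}]
Fix $\Lambda$, $\beta$ and $h$, and write $p(U)$ for the Hubbard
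pressure. This function is convex, with $p'(U)=-\omega(Q)/(2N)$. Apply
\eqref{eq:pressure-low} at $U$ and at $U/2$. The Heisenberg pressures
with couplings $J$ and $2J$ differ by at most $dJ$, so
\[
 \frac U4\,\frac{\omega(Q)}N\le p(U/2)-p(U)
 \le dJ+\frac C{U^3}+\frac{C|h|}{U^2}\le\frac CU .
\]
The Cauchy--Schwarz inequality gives $(C^{\rm ch})^2\le NQ$, and
\eqref{eq:charge} follows.

The map \eqref{eq:ph} preserves $\omega$ and changes the sign of
$C^{\rm ch}$, so $\omega(C^{\rm ch})=0$. Finally,
$\pm M\le\frac12(N-Q)$ and $\|T\|\le4d|t|N$ imply
\[
 K(h)\ge\tfrac12(U+|h|)\,Q-\bigl(\tfrac12|h|+4d|t|\bigr)N .
\]
One of the two N\'eel product states has energy $-|h|N/2$, and the
entropy of $\omega$ is at most $N\log4$. The Gibbs variational principle
therefore gives $\omega(K(h))\le-|h|N/2+\beta^{-1}N\log4$. The last two
bounds prove \eqref{eq:charge-general}.
\end{proof}

\end{document}
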